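# Modes of Gaussian kernel density estimators in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We count the modes of the Gaussian kernel density estimator built on $n$ independent points, which are either standard normal in $\mathbb R^d$ or uniform on the sphere $\mathbb S^d$. Geshkovski, Rigollet and Sun found the order of the mean number of modes on the line, for polynomial bandwidths, and left open the higher-dimensional and spherical cases. We solve both, with exact constants and a law of large numbers. For normal samples we also locate the transition to unimodality, where the number of extra modes is asymptotically Poisson. The estimator is treated as a shot noise field, through the co-area formula and conditional characteristic functions.

## 1. Introduction

Let $X_1,\dots,X_n$ be independent random points with a common law, and let $\beta\ge1$. Our object of study is the random function
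$$
f_{n,\beta}(x)=\sum_{i=1}^n e^{-\beta|x-X_i|^2/2},
$$
which is, up to a constant factor, the *Gaussian kernel density estimator* of bandwidth $\beta^{-1/2}$. A *mode* is a local maximum, and $M$ denotes the number of modes. The dimension $d\ge1$ is fixed. In model (G), the $X_i$ are standard normal and $x\in\mathbb R^d$. In model (S), they are uniform on the unit sphere $\mathbb S^d\subset\mathbb R^{d+1}$ and $x\in\mathbb S^d$.

The number $M$ is the basis of Silverman's test of multimodality [14], and it is the number of clusters of the mean-shift algorithm. Its asymptotics where the sample is dense were studied by Mammen, Marron and Fisher [10] and Mammen [9] on the line, and by Konakov and Mammen [8] in higher dimension. For a normal sample, however, the modes tend to accumulate in the tails. Motivated by metastable clusters in self-attention dynamics, Geshkovski, Rigollet and Sun [7] proved that $\mathbb EM$ has order $\sqrt{\beta\log\beta}$ in model (G) when $d=1$ and $n^c\lesssim\beta\lesssim n^{2-c}$. They used the Kac–Rice formula and an Edgeworth expansion, and they left open model (G) for $d\ge2$ as well as model (S). One difficulty is that, for $d\geq2$, a Gaussian mixture may have more modes than components [5]. The general deterministic bounds [1, 11] are far too large to be used here, and the exact maximum for three components with a common covariance was found only recently [12].

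We answer both questions. In model (G) with $\beta=n^\gamma$ and $0<\gamma<2/d$, we obtain
$$
M\sim\kappa_d\,\omega_d\Big[\big(\tfrac2\gamma-d\big)^{d/2}-\big(\tfrac2\gamma-d-2\big)_+^{d/2}\Big](\beta\log\beta)^{d/2}. \tag{1}
$$
Here $\omega_d$ is the volume of the unit ball, $\kappa_d$ is an explicit Gaussian integral, and *$M\sim m_n$ means that $M/m_n\to1$ in $L^1$*. To our knowledge, the constant and the law of large numbers are new even for $d=1$. We also treat the nonpolynomial bandwidths. For $d\ge2$, the estimator ceases to be unimodal at $\beta\approx\log n/((d-1)\log\log n)$, and we find the limit law of $M$ in the critical window. In model (S) we give an equivalent of $M$ whenever $n,\beta\to\infty$, with no relation between them.

The method comes from the work of Biermé and Desolneux [4] on crossings of one-dimensional shot noise processes. They use the co-area formula to average crossings over the level. To reach a given level, they condition on the presence of enough points in a window, so that a stationary phase estimate makes the characteristic function integrable. We apply this conditioning to the gradient and the Hessian together. We then remove it by a co-area argument in which the position of one sample point plays the role of the level. Three other ideas are borrowed. Counting zeros through polynomial approximation goes back to Yomdin [16]. Weak convergence combined with uniform integrability is a known route to universality of nodal statistics [2]. The passage from local limits to a law of large numbers follows Penrose and Yukich [13].

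Section 2 contains the co-area bound and the low intensity regime. Section 3 deals with conditional densities and moments. In Section 4 we find the local limits and settle model (S) (Theorem 2). Section 5 settles model (G) (Theorems 3 and 4). Two lemmas are proved in the Appendix.

## 2. The estimator as a shot noise field

### 2.1. Rescaling and local counts

We dilate space by $\sqrt\beta$. Let $\mathbb X=\mathbb R^d$ and $\eta=0$ in model (G), and let $\mathbb X=\sqrt\beta\,\mathbb S^d$ and $\eta=1/\beta$ in model (S). In the latter, $\beta$ is always assumed large. Then $M$ is the number of modes on $\mathbb X$ of
$$
F(x)=\sum_{i=1}^ng(x-Y_i),\qquad g(y)=e^{-y\cdot y/2},\qquad Y_i=\sqrt\beta X_i .
$$
We write $\Phi_i=F-g(\cdot-Y_i)$ and $\mu=\mathbb EF$. The *intensity* $\lambda$ is $n$ times the density of $Y_1$. In model (G),
$$
\lambda(x)=\frac{n\,e^{-|x|^2/2\beta}}{(2\pi\beta)^{d/2}},\qquad \mu(x)=\frac{n\,e^{-|x|^2/2(1+\beta)}}{(1+\beta)^{d/2}},
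$$
and we define the *slope* and the *drift* by
$$
a(x)=\frac{|x|}{1+\beta},\qquad v(x)=\sqrt{\lambda(x)}\,\frac{1+|x|}{\beta}.
$$
In model (S), $\lambda$ and $\mu$ are constant and we put $a=v=0$. Constants $c,C$ never depend on $n$, $\beta$ or the base point $o\in\mathbb X$. In both models,
$$
\lambda(z)\le\lambda(o)e^{2a(o)|z-o|},\qquad c\,\mu e^{-a^2}\le\lambda\le C\mu. \tag{2}
$$

Identify the tangent space at $o$ with $\mathbb R^d$, the first axis being directed along $o$ in model (G). We use the chart
$$
\iota_o(y)=\sqrt{1-\eta\,y\cdot y}\;o+y
$$
and set $F_o=F\circ\iota_o$. This function is holomorphic near $\{y\in\mathbb C^d:|y|\le11\}$. On this set,
$$
|g(\iota_o(y)-z)|\le C\bar g(z-o),\qquad\text{where }\bar g(z)=e^{-|z|^2/2+12d|z|}. \tag{3}
$$
Let $\|\cdot\|$ be the supremum norm on the complex ball of radius $10$, and let $S_o=\sum_i\bar g(Y_i-o)$. Then $\|F_o\|\le CS_o$ and, for $q\ge1$,
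$$
\mathbb ES_o\le C\min\big(\mu(o)e^{12d\,a(o)},\ \sup\lambda\big),\qquad \mathbb E(1+S_o)^q\le C_q(1+\mathbb ES_o)^q. \tag{4}
$$
The first bound follows by completing the square in model (G), and it is immediate in model (S). The second holds for any sum of independent, nonnegative, uniformly bounded variables. In model (G), $\mu e^{12da}$ is a decreasing function of $|o|$ for $|o|\ge12d$.

Let $B_R$ be the open ball of radius $R$ in $\mathbb R^d$, and let $N_o$ be the number of modes in $\iota_o(B_1)$. By Fubini's theorem,
$$
M=\frac1\omega\int_{\mathbb X}N_o\,do, \tag{5}
$$
where $\omega=|\iota_o(B_1)|$ equals $\omega_d$ in model (G) and tends to $\omega_d$ in model (S).

For $x,z\in\mathbb X$, write $z=sx+w$ with $w$ tangent at $x$, and $s=1$ in model (G). With $r=|w|$, we have $s^2=1-\eta r^2$ and $(1+s)|x-z|^2=2r^2$. The gradient and the Laplacian on $\mathbb X$ are
$$
\nabla_xg(x-z)=g(x-z)\,w,\qquad \Delta_xg(x-z)=g(x-z)(r^2-ds). \tag{6}
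$$
The Laplacian is thus positive when $|x-z|^2>2d$. Consequently every mode is within distance $\sqrt{2d}$ of some $Y_i$, and we say that it is *attached* to $Y_i$. In particular, $N_o>0$ implies that $|Y_i-o|\le r_0:=\sqrt{2d}+2$ for some $i$.

Put $\bar\lambda(o)=\sup_{|z-o|\le r_0}\lambda(z)$. Then $\int\bar\lambda\le Cn$. In model (G), a shift of the radial variable gives
$$
\int_{|o|\ge R}\bar\lambda(o)\,do\le C\int_{|x|\ge R-r_0}\lambda(x)\,dx\qquad(R\ge2r_0). \tag{7}
$$

### 2.2. A co-area bound

The next estimate uses the randomness of a single point and holds for every configuration of the others.

**Proposition 1.** *Let $\Phi$ be a finite sum of functions $g(\cdot-z_j)$, and let $K=1+\|\Phi\circ\iota_o\|$. Let $N(z)$ be the number of critical points in $\iota_o(B_1)$ of the function $\Phi+g(\cdot-z)$ on $\mathbb X$. Then*
$$
\int_{z\in\mathbb X,\ |z-o|\le r_0}N(z)\,dz\le CK^{d+1}.
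$$

*Proof.* Let $V(y)$ be minus the gradient of $\Phi$ on $\mathbb X$ at $x=\iota_o(y)$, viewed as a vector of the ambient space. It extends holomorphically to $|y|\le9$, where $|V|+|\nabla V|\le CK$. By (6), $x$ is critical if and only if $V(y)=g(x-z)w$. In that case
$$
|V(y)|=u(r),\qquad\text{where } u(r)=r\exp\Big(-\frac{r^2}{1+\sqrt{1-\eta r^2}}\Big)\text{ and } r<r_1:=r_0+2 .
$$
Since $(\log u)'=1/r-r/\sqrt{1-\eta r^2}$, the function $u$ increases up to a nondegenerate maximum at some $r_*$ and then decreases.

If $V(y)=0$, then $z=x$, and these solutions contribute at most $\omega$ to the integral. Otherwise,
$$
z=T(y):=\sqrt{1-\eta\,r(y)^2}\;\iota_o(y)+r(y)\frac{V(y)}{|V(y)|}.
$$
There are three possibilities for $r(y)$. It is one of the two smooth branches of $u^{-1}(|V(y)|)$, each defined on an open subset of $B_1$, or it is the constant $r_*$ on the set $\{|V|=u(r_*)\}$. In each case $r/|V|\le C$. Hence $\nabla T=A+e\otimes\nabla r$ with $|A|\le CK$ and $|e|\le C$. The second term has rank one, so the Jacobian of $T$ is at most $CK^d(1+|\nabla r|)$. By the area formula, it remains to show that $\int|\nabla r|\,dy\le CK$ for each of the two branches.

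Consider a chord $t\mapsto y_0+te_j$ of $B_1$ parallel to a coordinate axis, with midpoint $y_0$. The function $\phi(t)=(V\cdot V)(y_0+te_j)$ is holomorphic and bounded by $CK^2$ for $|t|\le4$. The one-dimensional co-area formula and Jensen's formula give
$$
\int|\partial_jr|\,dt\le\int_0^{r_1}\#\{t\in[-1,1]:\phi(t)=u(\varrho)^2\}\,d\varrho\le C\int_0^{r_1}\log\frac{CK^2}{|\phi(0)-u(\varrho)^2|}\,d\varrho .
$$
The first two derivatives of $u^2$ do not vanish simultaneously, uniformly for small $\eta$. So the set where $|u^2-\phi(0)|<\varepsilon$ has length at most $C\sqrt\varepsilon$, and the last integral is at most $C\log(2K)$. We conclude by integrating over the chords and summing over $j$. ∎

**Corollary 1.** *For each $i$, let $\mathcal A_i$ be an event determined by $(Y_j)_{j\ne i}$. Then*
$$
\mathbb E\Big[N_o\sum_i\mathbf 1_{|Y_i-o|\le r_0}\mathbf 1_{\mathcal A_i}\Big]\le C\bar\lambda(o)(1+\mathbb ES_o)^{d+1}\max_i\mathbb P(\mathcal A_i)^{1/2}.
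$$
*The same bound holds for $\mathbb E[N_o;\bigcap_i\mathcal A_i]$. In particular, $\mathbb EN_o\le C\bar\lambda(o)(1+\mathbb ES_o)^{d+1}$.*

*Proof.* In the $i$th term, condition on the other points. The density of $Y_i$ is at most $\bar\lambda(o)/n$ on the relevant ball. Apply Proposition 1, the Cauchy–Schwarz inequality and (4). On $\bigcap_i\mathcal A_i$, the sum is at least $1$ whenever $N_o>0$. ∎

### 2.3. Low intensity

**Proposition 2.** *If $n\to\infty$ and $\lambda^*:=\sup\lambda\to0$, then $M\sim n$.*

*Proof.* Call $Y_i$ *isolated* if the $C^2$ norm of $\Phi_i$ on the ambient ball of radius $2\sqrt{2d}$ around $Y_i$ is at most $\varepsilon_0$. The only critical point of $g(\cdot-Y_i)$ in this ball is a nondegenerate maximum. Hence, for $\varepsilon_0$ small, exactly one mode is attached to an isolated point. This mode is attached to no other point, since the ball contains no other $Y_j$.

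If $|Y_i-o|\le r_0$ and $Y_i$ is not isolated, then the event $\mathcal A_i=\{\sum_{j\ne i}\bar g(Y_j-o)\ge c\}$ occurs. By (4), $\mathbb P(\mathcal A_i)\le C\lambda^*$. The mean number of nonisolated points is therefore at most $C\lambda^*n$. Integrating Corollary 1 in $o$ shows that the mean number of modes attached to them is at most $C\sqrt{\lambda^*}\,n$. ∎

## 3. Conditional densities and moments of the number of modes

The bound of Corollary 1 grows polynomially with the intensity. We now obtain bounds that do not. In this section we fix $a_0$ and $R\ge1$, and we assume that $a(o)\le a_0$ and that $\beta$ is large in terms of $R$. Constants may depend on $a_0$, and dependence on $R$ is indicated. Put
$$
\Lambda=\max(1,\lambda(o)),\qquad Z_o=\frac{F_o-\mu(o)}{\sqrt\Lambda}.
$$
By (2) and (3), the variance of $F_o(y)$ is at most $C\lambda(o)$ for complex $|y|\le11$. The mean value inequality and the formula for $\mu$ then give
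$$
\mathbb E\|Z_o-\mathbb EZ_o\|^2\le C,\qquad\|\mathbb EZ_o\|\le Cv(o). \tag{8}
$$

### 3.1. A Fourier approach for the gradient and the Hessian

Let $m=d+d(d+1)/2$, and let
$$
J(y,w)=(\nabla_y,\nabla_y^2)\,g(\iota_o(y)-\iota_o(w))\in\mathbb R^m .
$$
Fix a smooth function $\chi$ with values in $[0,1]$, equal to $1$ on $B_R$ and supported in $B_{R+1}$. Let $p$ be the probability density proportional to $\chi$ times the density of $Y_1$ in the chart $\iota_o$. The following estimate is proved in the Appendix.

**Lemma 1.** *For real $|y|\le2$ and $\xi\in\mathbb R^m$,*
$$
\Big|\int e^{\mathrm i\xi\cdot J(y,w)}p(w)\,dw\Big|\le(1+c_R|\xi|^2)^{-1/8}.
$$

Let $\gamma_R$ be the number of sample points in $\iota_o(B_R)$. It is binomial, and $\mathbb E\gamma_1\ge2c_0\lambda(o)$ for some $c_0>0$. Following [4], we work on the event
$$
\mathcal E_R=\{\gamma_R\ge k\},\qquad k=\max(k_0,c_0\lambda(o)),\qquad k_0=4m+1 .
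$$

**Proposition 3.** *For real $|y|\le2$ and every Borel set $A\subset\mathbb R^m$,*
$$
\mathbb P\big((\nabla Z_o(y),\nabla^2Z_o(y))\in A,\ \mathcal E_R\big)\le C_R|A| .
$$

*Proof.* Select independently each sample point of the form $\iota_o(w)$ with probability $\chi(w)$. On $\mathcal E_R$, the number $j$ of selected points is at least $k$. Condition on the selected indices and on the unselected points. The selected points are then independent with density $p$.

For $j\ge k$, Lemma 1 shows that the sum of their vectors $J$, divided by $\sqrt j$, has a characteristic function bounded by
$$
(1+c_R|\xi|^2/j)^{-j/8}\le(1+c_R|\xi|^2/k_0)^{-k_0/8}.
$$
This is integrable, so the normalized sum has a density bounded by $C_R$. Since $j\ge c\Lambda$, the same holds with $\sqrt\Lambda$ in place of $\sqrt j$. The unselected points only translate the density. ∎

### 3.2. Moment bounds

Let $s_{\min}$ denote the smallest singular value. For $f\in C^2(\bar B_2)$, put
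$$
\delta_1(f)=\min_{|y|\le2}\big(|\nabla f(y)|+s_{\min}(\nabla^2f(y))\big),\qquad\delta_2(f)=\min_{|y|=1}|\nabla f(y)| .
$$
The proof of the next deterministic lemma is also in the Appendix.

**Lemma 2.** *Let $f$ be holomorphic near the closed complex ball of radius $10$ and real at real points, with $\delta_1(f)>0$. Then $f$ has at most $C\log^d(2+\|f\|/\delta_1(f))$ critical points in $B_1$.*

**Proposition 4.** *For $0<\varepsilon\le1\le K$,*
$$
\mathbb P\big(\min(\delta_1(Z_o),\delta_2(Z_o))\le\varepsilon,\ \|Z_o\|\le K,\ \mathcal E_R\big)\le C_RK^m\varepsilon. \tag{9}
$$
*Moreover,*
$$
\mathbb E[N_o^2;\mathcal E_R]\le C_R\log^{2d}(2+v(o)),\qquad \mathbb E[N_o;\mathcal E_R^c]\le C\Lambda^{d+2}\,\mathbb P(\gamma_R<k+1)^{1/2}. \tag{10}
$$

*Proof.* If $\|Z_o\|\le K$, the derivatives of $Z_o$ of order at most $3$ are bounded by $CK$ on $\bar B_2$. Take a net of $\bar B_2$ with mesh $\varepsilon/K$ and at most $C(K/\varepsilon)^d$ points. If $\delta_1(Z_o)\le\varepsilon$, then at some point of the net
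$$
|\nabla Z_o|\le C\varepsilon,\qquad s_{\min}(\nabla^2Z_o)\le C\varepsilon,\qquad|\nabla^2Z_o|\le CK .
$$
In eigenvalue coordinates, one sees that these conditions define a subset of $\mathbb R^m$ of volume at most $C\varepsilon^{d+1}K^{m-d-1}$. For $\delta_2$, we use a net of the unit sphere with $C(K/\varepsilon)^{d-1}$ points and a set of volume $C\varepsilon^dK^{m-d}$. Proposition 3 now gives (9).

Take $\varepsilon=K^{-m-1}$. By (8), (9) and Markov's inequality,
$$
\mathbb P\big(\|Z_o\|\ge K^{m+2}\delta_1(Z_o),\ \mathcal E_R\big)\le C_R(1+v(o))/K .
$$
Together with Lemma 2, this gives the first bound in (10). The second is Corollary 1, where $\mathcal A_i$ is the event that fewer than $k$ of the points $Y_j$, $j\ne i$, lie in $\iota_o(B_R)$. ∎

**Corollary 2.** *In model (G), if $\beta$ is large, $a(o)\le a_0$ and $\lambda(o)\ge1$, then*
$$
\mathbb EN_o\le C(1+v(o))^{-1/2}+\mathbf 1_{|o|<2}.
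$$

*Proof.* If $|o|\ge2$, then $|\nabla\mathbb EZ_o|\ge cv(o)$ on $B_1$. If $|o|<2$, then $\nabla^2\mathbb EZ_o\le-cv(o)I$ on $B_1$. In both cases (8) gives
$$
\mathbb P(N_o>\mathbf 1_{|o|<2})\le C(1+v(o))^{-2}.
$$
On $\mathcal E_1$, apply the Cauchy–Schwarz inequality and (10). By (10) and Chernoff's bound, $\mathcal E_1^c$ contributes at most $Ce^{-c\lambda(o)}$. This suffices because $v(o)\le C\sqrt{\lambda(o)}$. ∎

## 4. Poisson and Gaussian limit fields

### 4.1. Local convergence

For $\lambda>0$ and $a\ge0$, consider the shot noise field $\sum_jg(y-\tau_j)$, where $\{\tau_j\}$ is a Poisson process on $\mathbb R^d$ of intensity $\lambda e^{-ay_1}dy$. Let $\omega_d\,\rho_d(\lambda,a)$ be its mean number of modes in $B_1$. It is positive, because an isolated point near the origin occurs with positive probability. We write $\rho_d(\lambda)=\rho_d(\lambda,0)$ for the mean number of modes per unit volume in the stationary case.

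Let $\kappa_d$ be the mean number of modes per unit volume of the centered Gaussian field with covariance $e^{-|y-y'|^2/4}$. Its gradient has covariance $I/2$. Its Hessian at the same point is independent of the gradient and is distributed as $(W+\zeta I)/2$. Here $W$ is a GOE matrix with off-diagonal variance $1$ and diagonal variance $2$, and $\zeta$ is an independent standard normal variable. The Gaussian Kac–Rice formula [3, Chapter 6] gives
$$
\kappa_d=(4\pi)^{-d/2}\,\mathbb E\big[\det(W+\zeta I)\,\mathbf 1_{W+\zeta I>0}\big],\qquad\kappa_1=\frac1{2\pi}\sqrt{\frac32},\qquad\kappa_2=\frac1{4\sqrt3\,\pi}.
$$

A sequence of parameters $(n,\beta,o)$ with $n,\beta\to\infty$ is called *admissible* if one of the following holds:

1. $\lambda(o)\to\infty$ and $v(o)\to0$;
2. $\lambda(o)\to\lambda_\infty\in(0,\infty)$ and $a(o)\to a_\infty<\infty$.

**Theorem 1.** *Along an admissible sequence, $N_o$ converges in law and is uniformly integrable. Its mean tends to $\omega_d\kappa_d$ in case 1, and to $\omega_d\rho_d(\lambda_\infty,a_\infty)<\infty$ in case 2. If $(n,\beta,o)$ and $(n,\beta,o')$ are admissible and $|o-o'|\to\infty$, then $N_o$ and $N_{o'}$ are asymptotically independent.*

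*Proof.* In both cases $a(o)$ and $v(o)$ are bounded. We also have
$$
\lim_{R\to\infty}\limsup_n\Lambda^{d+2}\,\mathbb P(\gamma_R<k+1)^{1/2}=0. \tag{11}
$$
In case 1 this is Chernoff's bound. In case 2 it holds because $k$ is bounded, while $\lim_n\mathbb E\gamma_R$ tends to infinity with $R$. Uniform integrability follows from (10) and (11).

By (8) and Cauchy's estimates, $Z_o$ is tight in $C^2(\bar B_2)$. To identify its limit, take a finite real combination
$$
\phi(z)=\Lambda^{-1/2}\sum_jc_j\,g(\iota_o(y_j)-z).
$$
By (2) and (3), $n^{-1}(\int|\phi|\lambda)^2\le C\lambda(o)/n\le C\beta^{-d/2}$, which tends to $0$. Therefore
$$
\mathbb E\exp\Big(\mathrm i\sum_i\big(\phi(Y_i)-\mathbb E\phi(Y_i)\big)\Big)=\exp\Big(\int_{\mathbb X}(e^{\mathrm i\phi}-1-\mathrm i\phi)\,\lambda\,dz+o(1)\Big).
$$
We pass to the limit by dominated convergence, using (2) and (3) again. In case 1, $\mathbb EZ_o\to0$ and $Z_o$ converges to the centered Gaussian field with covariance $(g*g)(y-y')=\pi^{d/2}e^{-|y-y'|^2/4}$. In case 2, $F_o$ converges to the shot noise field of intensity $\lambda_\infty e^{-a_\infty y_1}$.

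For two base points, we replace $\phi$ by $\phi+\phi'$. The cross term in the exponent is at most $\int|\phi\phi'|\lambda$. It tends to $0$, as one sees by bounding $\lambda(z)$ by the geometric mean of the bounds (2) at $o$ and $o'$. The two limit fields are thus independent.

By (8), (9), (11) and the portmanteau theorem, each limit field satisfies $\delta_1>0$ and $\delta_2>0$ almost surely. Near such a function, the number of modes in $B_1$ is constant for the $C^2(\bar B_2)$ topology, by the implicit function theorem. The counts therefore converge in law, jointly, and uniform integrability gives the convergence of their means. ∎

**Proposition 5.** *Let $A=A_n\subset\mathbb X$ have finite volume $|A|\to\infty$. Assume that every choice of points $o\in A$, along any subsequence, has an admissible further subsequence. Then*
$$
\mathbb E\Big|\int_A(N_o-\mathbb EN_o)\,do\Big|=o(|A|).
$$

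*Proof.* Choose $R_n\to\infty$ with $R_n^d=o(|A|)$. Arguing by contradiction along subsequences, Theorem 1 gives
$$
\lim_{K\to\infty}\limsup_n\sup_{o\in A}\mathbb E(N_o-K)_+=0 .
$$
In the same way, for fixed $K$, the covariance of $N_o\wedge K$ and $N_{o'}\wedge K$ tends to $0$ uniformly over $o,o'\in A$ with $|o-o'|\ge R_n$. The variance of $\int_A(N_o\wedge K)\,do$ is thus $o(|A|^2)$. It remains to let $K\to\infty$. ∎

### 4.2. The uniform sample on the sphere

Let $\sigma_d$ be the area of $\mathbb S^d$.

**Theorem 2.** *The function $\rho_d$ is finite and continuous on $(0,\infty)$. It satisfies $\rho_d(\lambda)/\lambda\to1$ as $\lambda\to0$, and $\rho_d(\lambda)\to\kappa_d$ as $\lambda\to\infty$. In model (S), as $n,\beta\to\infty$ in any manner,*
$$
M\sim\sigma_d\,\beta^{d/2}\,\rho_d\Big(\frac n{\sigma_d\beta^{d/2}}\Big).
$$

*Proof.* Here $\lambda=n/(\sigma_d\beta^{d/2})$. Put $\rho_d(\infty)=\kappa_d$. If $\lambda\to\lambda_\infty\in(0,\infty]$, then (5), Theorem 1 and Proposition 5 with $A=\mathbb X$ give $M\sim\sigma_d\beta^{d/2}\rho_d(\lambda_\infty)$. If $\lambda\to0$, Proposition 2 gives $M\sim\sigma_d\beta^{d/2}\lambda$.

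Now let $(\lambda_j)$ be any sequence in $(0,\infty)$ that converges in $[0,\infty]$. By the first statement at constant intensity, we can choose $n_j,\beta_j\ge j$ with intensity $\lambda_j$, such that the ratio of $\mathbb EM$ to $\sigma_d\beta_j^{d/2}\rho_d(\lambda_j)$ is within $1/j$ of $1$. Applying the two statements to $(n_j,\beta_j)$ proves the properties of $\rho_d$. The equivalent of $M$ then follows by extracting subsequences. ∎

**Example.** When $1\ll\beta\ll n^{2/d}$, we get $M\sim\sqrt{3\beta/2}$ on the circle and $M\sim\beta/\sqrt3$ on $\mathbb S^2$.

## 5. The Gaussian sample

We now work in model (G), with $n\to\infty$, $\ell=\log n$ and
$$
L=\log\lambda(0)=\log\frac n{(2\pi\beta)^{d/2}} .
$$

### 5.1. Small bandwidths

**Theorem 3.**

*(a) If $L$ is bounded from above, then*
$$
M\sim\beta^{d/2}\int_{\mathbb R^d}\rho_d\big(e^{L-|x|^2/2}\big)\,dx .
$$

*(b) Suppose that $L\to\infty$ and $\beta/\ell\to\infty$, and put $D=\min(L,\log(\beta/L))$. Then*
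$$
M\sim\kappa_d\,\omega_d\,(2\beta)^{d/2}\big[L^{d/2}-(L-D)^{d/2}\big].
$$

*(c) If $\beta/\ell\to b\in(0,\infty)$ and $d\ge2$, then*
$$
M\sim\frac d2\,\omega_d\,(2b)^{d/2}\,\ell^{\,d-1}\int_{\mathbb R}\rho_d\big(e^s,\sqrt{2/b}\big)\,ds ,
$$
*and the integral is finite. For $d=1$, $\mathbb EM$ remains bounded in this regime.*

*Proof.* We use the variables $t=|o|^2/2\beta$ and $s=L-t$. Then $\lambda(o)=e^s$, and the volume element is $\frac d2\omega_d(2\beta)^{d/2}t^{d/2-1}dt$.

*Case (a).* We may assume that $L$ converges in $[-\infty,\infty)$. If $L\to-\infty$, the claim follows from Proposition 2 and $\rho_d(\lambda)/\lambda\to1$. Otherwise $n\asymp\beta^{d/2}$. Fix $T$. On $A=\{t\le T\}$, Theorem 1 and the continuity of $\rho_d$ show that $\mathbb EN_o-\omega_d\rho_d(\lambda(o))\to0$ uniformly, and Proposition 5 applies.

Outside $A$, we have $\mathbb EN_o\le C\bar\lambda(o)$ by Corollary 1 and (4), and $\rho_d(\lambda(o))\le C\lambda(o)$. By (7), both integrals over $A^c$ are an arbitrarily small fraction of $n$ when $T$ is large. This proves (a).

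*Two tail bounds.* In cases (b) and (c), the slope is bounded on $\{t\le L\}$. Put $Q=\beta^{d/2}L^{d/2-1}$. By (2), (4) and the monotonicity noted after (4), $\mathbb ES_o\le C$ for $t\ge L$. Hence Corollary 1 and (7) give, for fixed $T\ge0$ and large $n$,
$$
\int_{s\le-T}\mathbb EN_o\,do\le Ce^{-T}Q. \tag{12}
$$

Next, suppose that $v(o)^2\ge c\,(t/L)e^{\varepsilon s/2}$ on $\{s\ge T\}$, where $\varepsilon>0$ is fixed and $T\ge0$ may depend on $n$. Since $t/L\ge\min(t,1)/(1+s)$, we have there
$$
v(o)^{-1/2}\le C_\varepsilon\min(t,1)^{-1/4}e^{-\varepsilon s/10}.
$$
Integrating the bound of Corollary 2, we obtain
$$
\int_{s\ge T}\mathbb EN_o\,do\le C+C_\varepsilon e^{-\varepsilon T/20}Q. \tag{13}
$$
To check the hypothesis of (13), we will use the inequality $v(o)^2\ge2te^s/\beta$.

*Case (b).* Here $D\to\infty$, and the announced equivalent has order $DQ\to\infty$. Fix $\varepsilon\in(0,1/2)$ and let $A=\{\varepsilon D\le s\le(1-\varepsilon)D\}$. On $A$,
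$$
\lambda\ge e^{\varepsilon D},\qquad v^2\le Ce^{(1-\varepsilon)D}L/\beta\le Ce^{-\varepsilon D}.
$$
Theorem 1 and Proposition 5 thus give $\omega_d^{-1}\int_AN_o\,do\sim\kappa_d|A|$.

The shells $\{0\le s\le\varepsilon D\}$ and $\{|s-D|\le\varepsilon D\}$ have volume at most $C\sqrt\varepsilon\,DQ$; the square root is needed only when $d=1$. On these shells, $\mathbb EN_o\le C$ by Corollary 2. The region $\{s\le0\}$ contributes $O(Q)$ by (12).

If the region $\{s\ge(1+\varepsilon)D\}$ is not empty, then $e^D=\beta/L$. On it,
$$
v^2\ge2(t/L)e^{s-D}\ge2(t/L)e^{\varepsilon s/2},
$$
so it contributes $o(DQ)$ by (13). Letting $\varepsilon\to0$ in (5), we get $M\sim\kappa_d\,|\{0\le s\le D\}|$, which is (b).

*Case (c).* Now $Q\asymp\ell^{d-1}$, and (13) applies with $\varepsilon=1$. Taking $T=0$ in (12) and (13) gives $\mathbb EM\le CQ$, which settles $d=1$.

Let $d\ge2$. On $A=\{|s|\le T\}$, the slope tends uniformly to $\sqrt{2/b}$. Theorem 1 and Proposition 5 give the announced equivalent for $\omega_d^{-1}\int_AN_o\,do$, with the integral restricted to $[-T,T]$. The bound $\mathbb EM\le CQ$ shows that the full integral is finite. We conclude by letting $T\to\infty$ in (12) and (13). ∎

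Formula (1) is case (b) with $\beta=n^\gamma$. The proof also locates the modes: in the original scale, all but a vanishing proportion of them lie in the shell $2(L-D)\le|x|^2\le2L$.

**Example.** In the plane, for $\beta=n^\gamma$ with $0<\gamma<1$,
$$
M\sim\frac{\beta}{2\sqrt3}\,\log\min(\beta,n/\beta).
$$

### 5.2. Large bandwidths and the transition to unimodality

When $\beta=o(\ell)$, the extra modes are created by single extreme observations.

**Theorem 4.** *Suppose that $1\le\beta=o(\ell)$, and put*
$$
\Theta=\frac{\beta^{d/2+1}\,\ell^{\,d/2-2}}{2e\,\Gamma(d/2)}\;n^{-1/\beta}.
$$
*If $\Theta\to\infty$, then $M\sim\Theta$. If $\Theta\to\theta\in[0,\infty)$, then $M-1$ converges in law to a Poisson variable of mean $\theta$, and $\mathbb EM\to1+\theta$.*

*Proof.* Let $\ell'=\log\mu(0)$, so that $\ell'/\ell\to1$. Let $r$ be the radius at which $\mu=1$, and let $\alpha=r/(1+\beta)$ be the slope there. Then
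$$
\alpha^2=\frac{2\ell'}{1+\beta}\to\infty,\qquad a(x)^2=\alpha^2-\frac{2\log\mu(x)}{1+\beta}. \tag{14}
$$
Let $\nu(K)$ be the mean number of indices $i$ with $\mu(Y_i)\le e^K$. By the tail asymptotics of the chi-square law, uniformly for $|K|\le\ell'/2$,
$$
\nu(K)=(1+o(1))\frac{n\,T^{d/2-1}e^{-T}}{\Gamma(d/2)},\qquad T=(1+1/\beta)(\ell'-K). \tag{15}
$$
In particular, $\nu(K)\asymp\nu(0)e^{(1+1/\beta)K}$.

Consider the binomial variable
$$
\Pi=\#\{i:\alpha^2\mu(Y_i)\le1/e\},\qquad\Theta'=\mathbb E\Pi .
$$
By (15), $\Theta'/\Theta\to1$ when $\beta\ge\sqrt\ell$, and both quantities tend to $0$ when $\beta\le\sqrt\ell$. It therefore suffices to prove that
$$
\mathbb E|M-1-\Pi|=o(1+\Theta'). \tag{16}
$$
From (15), and from (2) on $\{r\le|x|\le r+1\}$, we have
$$
\Theta'\ge c\,\alpha^{-4}\nu(0),\qquad\nu(0)\ge c\,r^{d-1}e^{-C\alpha^2}. \tag{17}
$$

We also need a fluctuation bound. Let $U_i(o)$ be the $C^3$ norm of $\Phi_i-\mathbb E\Phi_i$ on $o+B_{2r_0}$, and note that $\mathbb E\Phi_i=(1-1/n)\mu$. For $q\ge2$, each derivative of $g$ satisfies $|\partial^jg|^q\le C_{j,q}\,g^{3/2}$. A Gaussian integration gives $n\,\mathbb Eg(x-Y_1)^{3/2}\le\mu(x)e^{-a(x)^2/6}$. By Rosenthal's inequality and the Sobolev embedding,
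$$
\mathbb EU_i(o)^q\le C_q(\tau^q+\tau^2),\qquad\tau^2=\mu(o)e^{-a(o)^2/7}. \tag{18}
$$

Fix $\varepsilon>0$, small in terms of $d$. In the region $\{\mu\ge e^{-\alpha^2}\}$, a bounded displacement changes $\log\mu$ by $O(\alpha)=o(\alpha^2)$. We use this fact without further mention.

*Step 1: modes with $\mu>e^{\varepsilon\alpha^2}$.* Let $\mu(o)\ge e^{\varepsilon\alpha^2/2}$, and let $\mathcal A_i=\{U_i(o)>\mu(o)^{3/4}\}$. By (18), $\mathbb P(\mathcal A_i)\le C_q\mu(o)^{-q/4}$. Since $e^{a(o)}=\mu(o)^{o(1)}$, the prefactor in Corollary 1 is at most a fixed power of $\mu(o)$.

Suppose that $|o|\ge2$. Either $\mu(o)\ge\sqrt n$, or $|o|\ge c\sqrt{\beta\ell}\ge\beta$. In both cases $|\nabla\mu|\ge\mu(o)^{1-o(1)}$ on $o+B_1$. So $N_o>0$ forces all the events $\mathcal A_i$, and Corollary 1 gives $\mathbb EN_o\le C_q\mu(o)^{-q}$ for every $q$.

As $\log\mu(o)\ge\alpha(r-|o|)/2$, the integral of this bound over the region is at most $C_qr^{d-1}e^{-(q-1)\varepsilon\alpha^2/2}$. For $q$ large, this is $o(\Theta')$ by (17). It bounds the mean number of modes of this step outside $B_3$, up to a constant.

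Let $M_0$ be the number of modes in $B_3$, and take the events $\mathcal A_i$ at $o=0$. If one of them fails, then $(1+\beta)(F/\mu(0)-1)$ is $o(1)$-close in $C^2(B_4)$ to $(1+\beta)(e^{-|x|^2/2(1+\beta)}-1)$, and therefore $M_0=1$. By Corollary 1, $\mathbb E|M_0-1|\to0$.

*Step 2: modes with $\mu<e^{-\varepsilon\alpha^2}$.* At the corresponding base points, $\mathbb ES_o\le C$ by (4). By Corollary 1 and (7), the mean number of these modes is at most $C\nu(-\varepsilon\alpha^2/2)=o(\Theta')$. The same bound holds for the mean number of sample points in this region.

*Step 3: bad edge points.* Every remaining mode is attached to an *edge point*, by which we mean a point $Y_i$ with $|\log\mu(Y_i)|\le2\varepsilon\alpha^2$. Call it *good* if the $C^3$ norm of $\Phi_i-\mathbb E\Phi_i$ on $Y_i+B_{r_0}$ is at most $e^{-3\varepsilon\alpha^2}$, and *bad* otherwise.

If $o$ is within distance $r_0$ of a bad edge point $Y_i$, then $|\log\mu(o)|\le3\varepsilon\alpha^2$ and $U_i(o)>e^{-3\varepsilon\alpha^2}$. By (14) and (18) with $q=2$, the latter event has probability at most $Ce^{-\alpha^2/8}$. Using Corollary 1, (7) and (15), we see that the mean number of bad edge points, and of modes attached to them, is at most
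$$
C\nu(0)\,e^{C\varepsilon\alpha^2-\alpha^2/16}=o(\Theta').
$$

*Step 4: good edge points.* Let $z=Y_i$ be good, and put $a=a(z)\asymp\alpha$, $\hat z=z/|z|$ and $h=a^2\mu(z)$. Uniformly for $|y|<r_0$ and $0\le j\le3$,
$$
\nabla^j\Phi_i(z+y)=(-a)^j\mu(z+y)\big(\hat z^{\otimes j}+o(1)\big).
$$
At a critical point $z+y$, we have $y\,g(y)=\nabla\Phi_i(z+y)$. With $t=|y|$, this gives
$$
y=-t(\hat z+o(1)),\qquad t\,g(y)=(1+o(1))\,a\,\mu(z+y).
$$
The second derivative of $F$ in the direction $\hat z$ is then at least $g(y)\big((1+o(1))at-1\big)$. So an attached mode satisfies $at\le1+o(1)$, and its existence forces
$$
h=(1+o(1))\,at\,e^{-at}\le1/e+o(1).
$$

For $h\le1$, we have in $C^3(\bar B_2)$
$$
a^2\big(F(z+u/a)-1\big)=-\tfrac12|u|^2+h\,e^{-\hat z\cdot u}+o(1).
$$
The critical points of the main term are $u=-s\hat z$ with $se^{-s}=h$. Fix a small $\delta>0$. If $h\le1/e-\delta$, exactly one of them lies in a fixed neighborhood of $\bar B_1$, and it is a nondegenerate maximum. Exactly one mode is then attached to $z$.

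If $|h-1/e|\le\delta$, eliminate the directions orthogonal to $\hat z$, in which the function is strictly concave. The resulting function of one variable has a nonvanishing third derivative, so at most one mode is attached to $z$.

Two good points cannot share a mode. They would be $O(1/\alpha)$ apart, whereas $\Phi_i(z)=O(\alpha^{-2})$. Finally, (14) shows that $a/\alpha\to1$ when $h\asymp1$, so $h$ may be replaced by $\alpha^2\mu(z)$ in the thresholds.

Altogether, $|M-1-\Pi|$ is at most $\#\{i:|\alpha^2\mu(Y_i)-1/e|\le2\delta\}$ plus a variable of mean $o(1+\Theta')$. By (15), the first term has mean at most $(C\delta+o(1))\Theta'$. Letting $\delta\to0$ proves (16). ∎

Substituting in the expression of $\Theta$ gives the exact window of the transition.

**Corollary 3.** *Let $d\ge2$ and $x\in\mathbb R$, and suppose that*
$$
\frac{\log n}{\beta}=(d-1)\log\log n-\Big(\frac d2+1\Big)\log\big((d-1)\log\log n\big)+x+o(1).
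$$
*Then the probability that $f_{n,\beta}$ is unimodal tends to*
$$
\exp\Big(-\frac{e^{-x-1}}{2\,\Gamma(d/2)}\Big).
$$

Every sequence $\beta_n\ge1$ has a subsequence to which Theorem 3 or Theorem 4 applies.

## Appendix

### A.1. Proof of Lemma 1

We use the following stationary phase estimate [15, Chapter VIII, Proposition 5]. Let $\varphi$ be real and smooth on a unit ball, where one of its partial derivatives of order $j\ge1$ has modulus at least $1$. Let $p$ be smooth and supported in this ball. Then, for $t>0$,
$$
\Big|\int e^{\mathrm it\varphi}p\Big|\le Ct^{-1/j}\big(\|p\|_\infty+\|\nabla p\|_1\big),
$$
where $C$ depends only on $d$, $j$ and a bound for the $C^{j+1}$ norm of $\varphi$.

Let $\xi=(u,U)$ be a unit vector, with $U$ symmetric, and let $\varphi(w)=\xi\cdot J(y,w)$. When $\eta=0$, we have $\varphi=g(z)P(z)$, where $z=w-y$ and
$$
P(z)=u\cdot z+z\cdot Uz-\operatorname{tr}U
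$$
is a nonzero polynomial. Hence $\nabla\varphi=g\,(\nabla P-zP)$, and the second factor is a nonzero polynomial vector of degree at most $3$. So at every point, some derivative of $\varphi$ of order between $1$ and $4$ is nonzero.

By compactness, this holds with a uniform lower bound for $|\xi|=1$, $|y|\le2$ and $|w|\le R+2$, and it persists for small $\eta$. Let $\psi(\xi)$ be the integral in Lemma 1. A partition of unity and the estimate above give $|\psi(\xi)|\le C_R|\xi|^{-1/4}$.

The functions $J$ and $p$ depend continuously on $y$, $1/\beta$ and, in model (G), $o/\beta$. These parameters range over a compact set once the value $1/\beta=0$ is included. For $\xi\ne0$, the continuous function $\xi\cdot J$ is not constant on $B_1$, where $p>0$. Hence $|\psi|$ is uniformly bounded away from $1$ on compact subsets of $\mathbb R^m\setminus\{0\}$.

For the same reason, the bounded vector $J$ has a uniformly positive definite covariance under $p$. So $|\psi(\xi)|\le1-c_R|\xi|^2$ near $0$. These three bounds imply the lemma, after decreasing $c_R$. ∎

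### A.2. Proof of Lemma 2

We may assume that $\|f\|=1$. Write $\delta=\delta_1(f)$. By Cauchy's estimates, $\delta\le C$ and the third derivatives of $f$ are bounded on $\bar B_2$. Take $r=c\delta\le1$, with $c$ so small that $\nabla^2f$ differs from $\nabla^2f(y_0)$ by at most $\delta/4$ on the ball $\bar B(y_0,r)$, for every $y_0\in B_1$.

If $y_0$ is critical, then $s_{\min}(\nabla^2f(y_0))\ge\delta$, so $\nabla f$ is injective on this ball. The balls $\bar B(y_0,r/2)$ around the critical points are therefore disjoint.

The Taylor polynomial $P$ of $f$ of degree $j=\lceil C\log(2+1/\delta)\rceil$ is within $\delta r/8$ of $f$ in $C^2(\bar B_2)$. For each critical point $y_0\in B_1$, the map
$$
y\mapsto y-\nabla^2f(y_0)^{-1}\nabla P(y)
$$
is then a $\frac12$-contraction of $\bar B(y_0,r/2)$ into itself. Its fixed point is a nondegenerate zero of $\nabla P$. By Bézout's theorem, there are at most $j^d$ such zeros. ∎
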